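\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\dd}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Koszul algebras of given deviation]{Betti Numbers and Structure of Koszul Algebras of Given Deviation}
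\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=S/I$ be a Koszul algebra over a field of characteristic zero, where $I$ is minimally generated by $g$ quadrics and has deviation $d=g-\hgt I$. The bound $\beta_i^S(R)\le\binom gi$ proposed by Avramov, Conca, and Iyengar is known when $g\le4$ or $d\le1$. We prove it for all $g$ and $d$ up to an error linear in the deviation: $\pd_SR\le g+8d$ and $\beta_i^S(R)\le\binom{g+30d}{i}$. We also prove that $R$ has finite projective dimension over a complete intersection defined by all but $4d$ of its equations, where $4d$ cannot be lowered below $3d$. In contrast with the case $d=1$, these results are not explained by a regular sequence: we construct Koszul algebras with $g\ge(d/7)^{4/3}$ in which no equation is regular modulo the others.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$. A graded quotient $R=S/I$ is a \emph{Koszul algebra} when the minimal $R$-free resolution of $k$ is linear. The basic examples are defined by quadratic monomials, and for them the Taylor resolution bounds the Betti numbers over $S$. Avramov, Conca, and Iyengar asked whether that bound is a consequence of the Koszul property alone.

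\begin{question}[{\cite[6.5]{ACI}}]\label{ACI:question}
Suppose that $R=S/I$ is Koszul and that $I$ has $g$ minimal generators, all quadrics. Must $\beta_i^S(R)\le\binom gi$ for every $i$? Must at least $\pd_SR\le g$?
\end{question}

The answer is yes if $I$ has a quadratic Gr\"obner basis, and more generally for the \emph{LG-quadratic} algebras, which are obtained from such rings by killing a regular sequence of linear forms. Boocher, Hassanzadeh, and Iyengar \cite{BHI} settled the case $g\le3$ and showed that $\beta^S_{i,i+1}(R)$ and $\beta^S_{i,2i}(R)$ are always at most $\binom gi$. Mantero and Mastroeni settled $g=4$ in \cite{MM1}. In \cite{MM2} they classified these algebras over an algebraically closed field and found that all of them are LG-quadratic. This route ends at $g=4$, because Conca \cite[3.8]{Conca} has given a Koszul algebra with five equations that is not LG-quadratic. For arbitrary ideals of quadrics, there is a linear bound on the projective dimension in height three \cite{GMM}, while the general bound of Ananyan and Hochster \cite{AH} grows at least exponentially in $g$.

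The closest predecessor of this paper allows any number of equations but restricts the \emph{deviation} $d=g-\hgt I$.

\begin{thm}[Mastroeni \cite{Mastroeni}]\label{aci}
If $R$ is Koszul and $d=1$, then $I$ is the sum of an ideal $I_0$ and an ideal generated by quadrics forming a regular sequence on $S/I_0$. Here $I_0$ is either $(xz,wz)$ for linear forms $x,z,w$, or a height two ideal of maximal minors of a $3\times2$ matrix of linear forms. Consequently, Question \ref{ACI:question} has a positive answer for $R$.
\end{thm}

Our main result applies to every Koszul algebra in characteristic zero. It gives the proposed bound with an error that depends only on the deviation, and depends on it linearly.

\begin{mainthm}\label{main:betti}
Let $R=S/I$ be a Koszul algebra over a field of characteristic zero, where $I$ is minimally generated by $g$ quadrics and has deviation $d$. Then:
\begin{enumerate}[label=\textnormal{(\alph*)}]
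\item $\pd_SR\le g+8d$.
\item $\beta_i^S(R)\le\binom{g+30d}{i}$ for all $i$.
\item If $g\ge2d$, then $\beta_{i,2i}^S(R)\ge\binom{g-2d}{i}$ for all $i$.
\end{enumerate}
\end{mainthm}

Thus, along any sequence of Koszul algebras with $d/g\to0$, the projective dimension is $(1+o(1))g$ and the total Betti number is $2^{(1+o(1))g}$. We do not remove the error terms, so Question \ref{ACI:question} in its exact form remains open, and we do not expect the constants $8$ and $30$ to be optimal. However, the order of the error in (a) cannot be lowered without removing the error altogether (Remark \ref{sublinear}).

Our second result is a structure theorem. In Theorem \ref{aci}, at most three equations lie outside a regular sequence over whose quotient $R$ has finite projective dimension. This feature persists in every deviation.

\begin{mainthm}\label{main:structure}
Let $R$ be as in Theorem \ref{main:betti}, and suppose that $s=g-4d$ is positive. If $q_1,\dots,q_s$ are general quadrics of $I$, then $R$ has finite projective dimension over the complete intersection $S/(q_1,\dots,q_s)$.
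\end{mainthm}

It follows that $(1+t)^{g-4d}$ divides the $h$-polynomial of $R$. No such statement holds with more than $g-3d$ quadrics (Example \ref{sharpness}).

In view of Theorem \ref{aci}, one might expect to prove these results by writing $I$ as an ideal with $O(d)$ generators plus a sequence that is regular modulo that ideal. This is impossible.

\begin{mainthm}\label{main:example}
Over any field, there are Koszul algebras $S/I$ of arbitrarily large deviation $d$, defined by $g\ge(d/7)^{4/3}$ quadrics, such that $I$ cannot be written as $I_0+(q)$ with $I_0$ a graded ideal and $q$ a quadric regular on $S/I_0$.
\end{mainthm}

The proofs involve no classification. We work with the homotopy Lie algebra $L$ of $R$. The Koszul homology of the generators of $I$ vanishes above degree $d$, and we convert this into three bounds on ranks of brackets in $L$. One of them says that every linear syzygy of $I$ can be written with at most $4d$ terms. A general linear syzygy then singles out a large subspace of $L_1$ in which all double brackets vanish. Finally, a gauge transformation adapted to that subspace produces cycles spanning $\Tor^S(R,k)$ inside a small subalgebra of the Koszul complex. These cycles are relatives of Herzog's Jacobian cycles \cite{Herzog}, and the way we bound their degree is in the spirit of Green's linear syzygy theorem \cite{Green}.

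\begin{notation}
Except in the appendix, $k$ has characteristic zero, $S=k[x_1,\dots,x_n]$, and $R=S/I$ is Koszul with $I\subseteq S_+^2$. We put $W=I_2$, $g=\dim W$, and $d=g-\hgt I$. We write $K=S\otimes\Lambda(\xi_1,\dots,\xi_n)$ for the Koszul complex with $\dd\xi_i=x_i$, and $G=S\otimes\Lambda W$ for the Koszul complex on a basis of $W$. By \cite[1.6.17]{BH},
\begin{equation}\label{amplitude}
H_i(G)=0\qquad\text{for } i>d.
\end{equation}
All DG algebras are graded-commutative.
\end{notation}

Section \ref{background} recalls minimal models and the Lie algebra $L$. The rank bounds are proved in \S\ref{ranks}, Theorem \ref{main:betti} in \S\ref{betti}, and Theorem \ref{main:structure} in \S\ref{structure}. The examples for Theorem \ref{main:example} occupy Appendix \ref{examples}.

\section{Background on Minimal Models}\label{background}

Let $S[X]\to R$ be a graded minimal model \cite[\S7.2]{Avramov}. This is a DG algebra resolution of $R$ over $S$, freely generated by finite sets $X_i$ of variables of homological degree $i\ge1$, whose differential is decomposable. We set $X_0=\{x_1,\dots,x_n\}$ and $k[X]=S[X]/(X_0)$, and we identify $S[X_1]$ with $G$. The Koszul hypothesis enters only through the following fact.

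\begin{prop}[{\cite[7.2.6]{Avramov}, \cite[\S3]{ACI}}]
Every variable in $X_i$ has internal degree $i+1$.
\end{prop}

By comparing degrees, we see that the differential of each variable is a quadratic form in the variables. For $j\ge1$, let $L_j$ be the dual of the span of $X_{j-1}$, with dual basis $\{y^*\mid y\in X_{j-1}\}$. A quadratic differential is the same thing as a graded Lie bracket on $L=\bigoplus_jL_j$. We normalize the bracket so that $\bx=\sum_yy\otimes y^*$, summed over all variables including $X_0$, satisfies $\dd\bx+\frac12[\bx,\bx]=0$. Up to sign conventions, $L$ is the homotopy Lie algebra of $R$ \cite[\S10.2]{Avramov}. For $u,v,w\in L_1$ we have
\begin{equation}\label{jacobi}
[u,v]=[v,u],\qquad [u,[v,w]]+[v,[w,u]]+[w,[u,v]]=0.
\end{equation}

We use the following descriptions of $L$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{low} The elements of $L_1=S_1^*$ are the points at which polynomials are evaluated. The differential identifies $L_2^*$ with $W$, and $L_3^*$ with the space of linear syzygies $\ker(S_1\otimes W\to S_3)$. A linear syzygy $\sigma=\sum l_a\otimes q_a$ satisfies $\sigma([p,c])=\pm\sum l_a(p)\,c(q_a)$ for $p\in L_1$ and $c\in L_2$. The \emph{rank} of $\sigma$ is the rank of this bilinear form.
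\item\label{four} For $\phi\in L_4^*$, the boundary of $\phi$ in $k[X]$ lies in $\Lambda^2W$. Up to a nonzero scalar, it is the alternating form $(c,c')\mapsto\phi([c,c'])$ on $L_2$.
\item\label{generated} The Lie algebra $L$ is generated by $L_1$. Indeed, a cycle in the span of $X_i$ with $i\ge1$ is a boundary, hence decomposable, hence zero. Dually, $L_{i+1}$ is spanned by brackets.
\end{enumerate}

For a DG algebra $D$, we consider the DG Lie algebra $D\otimes L$, where infinite sums over $j$ are allowed and $D_i\otimes L_j$ has degree $j-i$. The \emph{coordinates} of an element are its coefficients in $D$ with respect to a homogeneous basis of $L$. Their span does not depend on the basis.

An element $\Theta$ of degree one determines a map of graded algebras $S[X]\to D$ carrying $\bx$ to $\Theta$. This is a chain map exactly when $\Theta$ is a \emph{Maurer--Cartan element}, that is, when $\dd\Theta+\frac12[\Theta,\Theta]=0$. For $\zeta\in D_1\otimes L_1$, set
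\begin{equation}\label{gauge}
e^\zeta*\Theta=e^{\ad\zeta}\,\Theta-\frac{e^{\ad\zeta}-1}{\ad\zeta}\,\dd\zeta.
\end{equation}
This \emph{gauge transformation} takes Maurer--Cartan elements to Maurer--Cartan elements \cite[\S1]{GM}. It subtracts $\dd\zeta$ from the component of $\Theta$ in $D_0\otimes L_1$.

We compute the algebra $\Tor^S(R,k)$ through the quasi-isomorphisms
\begin{equation}\label{zigzag}
k[X]\longleftarrow S[X]\otimes_SK\longrightarrow R\otimes_SK .
\end{equation}
We also need a standard observation going back to Flanders \cite{Flanders}.

\begin{lemma}\label{flanders}
Let $f$ have maximal rank in a vector space of linear maps between two finite-dimensional spaces. Then $f'(\ker f)\subseteq\im f$ for every $f'$ in that space. Equivalently, if $f$ has maximal rank in a vector space of bilinear forms, then the left and right kernels of $f$ are orthogonal for every form in the space.
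\end{lemma}

\begin{proof}
Let $f(v_1),\dots,f(v_r)$ be a basis of $\im f$. Suppose $f(v)=0$ and $f'(v)\notin\im f$. For general $a\in k$, the vectors $(f+af')(v_i)$ and $f'(v)$ are independent, so $f+af'$ has rank greater than $r$.
\end{proof}

\section{Linear Syzygies and the Deviation}\label{ranks}

In this section, we prove the three estimates on which everything else rests.

\begin{thm}\label{rank:bounds}
The Lie algebra $L$ has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a subspace $\fa\subseteq L_2$ of codimension at most $2d$ with $[\fa,\fa]=0$.
\item Every linear syzygy of $I$ has rank at most $4d$.
\item For every $p\in L_1$, the map $\ad p:L_2\to L_3$ has rank at most $2d$.
\end{enumerate}
\end{thm}

We treat the parts in order. The first is an argument of cup-length type.

\begin{proof}[Proof of Theorem \ref{rank:bounds}(a)]
Let $\kappa\in\Lambda^2W$ be a boundary in $k[X]$. We claim that $\kappa^{d+1}=0$ in $\Lambda W$.

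Consider the DG subalgebra $C=G\otimes_SK$ of $S[X]\otimes_SK$, and say that $G_h\otimes_SK$ has \emph{level} $h$. Every cycle of $C$ whose components all have level greater than $d$ is a boundary. Indeed, its component of lowest level is a cycle for the differential of $G$. By \eqref{amplitude}, that component can be removed by subtracting a boundary, at the cost of changing only the next level. This process stops because the level is at most $g$.

The map $\pi:C\to\Lambda W$ killing all $x_i$ and $\xi_i$ is a quasi-isomorphism, and its target has zero differential. Choose a cycle $z\in C_2$ with $\pi(z)=\kappa$. By \eqref{zigzag}, the image of $z$ in $R\otimes_SK$ is a boundary. Hence the level zero component of $z$ has the form $\dd w+\sum q_aw_a$, with $w,w_a\in K$ and $q_a\in W$. Choose $e_a\in G_1$ with $\dd e_a=q_a$, and set
\[ z'=z-\dd\Big(w+\sum e_aw_a\Big). \]
This cycle has no component of level zero, and $\pi(z')=\kappa$. Therefore $(z')^{d+1}$ is a boundary, and applying $\pi$ proves the claim.

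By the claim and \ref{four}, each form $\phi([-,-])$ on $L_2$ with $\phi\in L_4^*$ has rank at most $2d$. Let $\fa$ be the kernel of one of maximal rank. Lemma \ref{flanders} shows that every $\phi$ vanishes on $[\fa,\fa]$.
\end{proof}

We fix such a subspace $\fa$ from now on.

\begin{cor}\label{exterior}
The restriction map $\Tor_1^S(R,k)=W\to\fa^*$ extends to a surjection of algebras $\Tor^S(R,k)\to\Lambda\fa^*$. In particular, $\beta^S_{i,2i}(R)\ge\binom{\dim\fa}{i}$.
\end{cor}

\begin{proof}
Give $\Lambda\fa^*$ the zero differential. Since $[\fa,\fa]=0$, the identity tensor in $\fa^*\otimes\fa$ is a Maurer--Cartan element. It defines a DG algebra map $k[X]\to\Lambda\fa^*$. In homology, the products of $i$ elements of $W$ have internal degree $2i$, and their images span $\Lambda^i\fa^*$.
\end{proof}

A long linear syzygy forces many products in $\Tor^S(R,k)$ to vanish, and we compare this with the corollary.

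\begin{proof}[Proof of Theorem \ref{rank:bounds}(b)]
After a change of variables, a linear syzygy of rank $r$ reads $x_1q_1+\dots+x_rq_r=0$ with $q_1,\dots,q_r\in W$ independent. Since $x_1,\dots,x_r$ is a regular sequence, $q_a=\sum_bA_{ab}x_b$ for an alternating $r\times r$ matrix $A$ of linear forms. In $R\otimes_SK$, consider
\[ z=\sum_{a<b}A_{ab}\xi_a\xi_b,\qquad z_a=\sum_bA_{ab}\xi_b. \]
These are cycles, because $\dd z=-\sum q_a\xi_a$ and $\dd z_a=q_a$ in $K$. Under \eqref{zigzag}, the class $[z_a]$ corresponds to $-q_a\in W$.

The derivations $\iota_a=\partial/\partial\xi_a$ anticommute with the differential, so they act on homology. We have $\iota_a[z]=[z_a]$, and $\iota_b[z_a]=[A_{ab}]=0$ since linear forms are boundaries. Consequently,
\[ \iota_{a_1}\cdots\iota_{a_m}[z]^m=\pm\, m!\,[z_{a_1}]\cdots[z_{a_m}]. \]
If $2m>r$, then $z^m=0$, because $z$ involves only $\xi_1,\dots,\xi_r$. So every product of more than $r/2$ of the classes $q_a$ vanishes in $\Tor^S(R,k)$.

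On the other hand, the images of the $q_a$ in $\fa^*$ span a space of dimension at least $r-2d$. Corollary \ref{exterior} now gives $r-2d\le r/2$.
\end{proof}

The last estimate uses \eqref{amplitude} repeatedly to lower the degree of the coefficients of a cycle, while keeping track of its value at a point.

\begin{proof}[Proof of Theorem \ref{rank:bounds}(c)]
Suppose the rank exceeds $2d$. By \ref{low}, there are linear syzygies $\sigma_1,\dots,\sigma_{2d+1}\in G_1$ whose values $\sigma_i(p)\in W$ are independent. Adjoin to $G$ exterior variables $\epsilon_1,\dots,\epsilon_{2d+1}$ with zero differential. As before, the level of an element is its degree in $\Lambda W$, and cycles of level greater than $d$ are boundaries. The even cycle $\sigma=\sum\epsilon_i\sigma_i$ satisfies $\sigma(p)^{2d+1}\ne0$.

Let $\iota$ be the odd derivation that kills $S$ and the $\epsilon_i$ and sends the generator of $\Lambda W$ corresponding to $q\in W$ to the scalar $q(p)$. Then $\iota^2=0$ and $\iota\dd=-\dd\iota$. After evaluation at $p$, the operators $\iota$ and $\dd$ coincide. The element $\lambda=\iota\sigma$ is therefore an odd cycle with
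\[ \iota\lambda=0,\qquad\lambda^2=0,\qquad\lambda(p)=(\dd\sigma)(p)=0. \]

For an integer $a\ge1$, define
\[ \Delta_a(b)=\sigma\,\iota b-a\lambda b. \]
This operator anticommutes with $\dd$, preserves the level, and raises the degree of the coefficients in $S$ by one. Clearly $\Delta_a(\sigma^a)=0$. Moreover, $\iota\Delta_a(b)=(a+1)\lambda\,\iota b$ and $\lambda\Delta_a(b)=\sigma\lambda\,\iota b$, so that $\Delta_{a+1}\Delta_a=0$.

We construct cycles $z_0,\dots,z_d$ such that $z_j$ has level $d+1+j$, has coefficients of degree $d+1-j$, and satisfies
\[ \Delta_{d+1+j}(z_j)=0,\qquad z_j(p)=\sigma(p)^{d+1+j}. \]
Start with $z_0=\sigma^{d+1}$. Given $z_j$ with $j<d$, write $z_j=\dd b$, where $b$ has level $d+2+j$ and coefficients of degree $d-1-j$. Put $z_{j+1}=\Delta_{d+1+j}(b)$. Then $\dd z_{j+1}=-\Delta_{d+1+j}(z_j)=0$ and $\Delta_{d+2+j}(z_{j+1})=0$. Also,
\[ z_{j+1}(p)=\sigma(p)\,(\iota b)(p)=\sigma(p)\,z_j(p), \]
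as required.

The cycle $z_d$ is a boundary with linear coefficients. Boundaries have coefficients in $I$, so $z_d=0$. This contradicts $z_d(p)=\sigma(p)^{2d+1}\ne0$.
\end{proof}

\section{Bounds on Betti Numbers}\label{betti}

We first describe a supply of cycles for $\Tor^S(R,k)$. Put
\[ x=\sum x_i\otimes x_i^*,\qquad \xi=\sum\xi_i\otimes x_i^* \]
in $K\otimes L_1$, so that $\dd\xi=x$. A decomposition of vector spaces $L_1=P\oplus V$ splits these elements as $x=x_P+x_V$ and $\xi=\xi_P+\xi_V$.

\begin{prop}\label{cycles}
Given $L_1=P\oplus V$, define $\Theta=e^{\xi_P}*(e^{\xi_V}*x)\in K\otimes L$ by formula \eqref{gauge}. Let $\cA\subseteq K$ be the $k$-subalgebra generated by the coordinates of $\Theta$, graded by homological degree. Then $\beta_i^S(R)\le\dim_k\cA_i$ for all $i$.

If $[V,[V,V]]=0$, then with $T=\ad\xi_P$ we have
\begin{equation}\label{theta}
\Theta=e^T\Big(e^{\ad\xi_V}x_P+\tfrac12[\xi_V,x_V]\Big)-\frac{e^T-1}{T}\,x_P.
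\end{equation}
\end{prop}

\begin{proof}
Let $D=S[X]\otimes_SK$. The element $\widetilde\Theta=e^{\xi_P}*(e^{\xi_V}*\bx)$ of $D\otimes L$ is a Maurer--Cartan element, and its component in $D_0\otimes L_1$ is $x-x_V-x_P=0$. It therefore defines a DG algebra map $\Phi:k[X]\to D$.

The left map in \eqref{zigzag} kills $\xi$ and $\dd\xi$, so its composition with $\Phi$ is the identity of $k[X]$. Hence $\Phi$ is a quasi-isomorphism, and so is the composite $k[X]\to R\otimes_SK$. The elements $\widetilde\Theta$ and $\Theta$ have the same image in $(R\otimes_SK)\otimes L$. Thus every homology class of $R\otimes_SK$ has a representative in the image of $\cA$.

If $[V,[V,V]]=0$, then
\[ e^{\xi_V}*x=e^{\ad\xi_V}x_P+\big(x_V+[\xi_V,x_V]\big)-\big(x_V+\tfrac12[\xi_V,x_V]\big), \]
and \eqref{theta} follows.
\end{proof}

We will choose $V$ by means of a linear syzygy $\sigma$ of maximal rank $r$, taking $\sigma=0$ if there are no others. By Theorem \ref{rank:bounds}(b), $r\le4d$. The two kernels
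\[ N=\{v\in L_1\mid\sigma([v,L_2])=0\},\qquad E=\{c\in L_2\mid\sigma([L_1,c])=0\} \]
have codimension $r$ in $L_1$ and $L_2$ respectively. For $p\in L_1$, set
\[ N_p=\{v\in N\mid[p,v]\in E\}, \]
a subspace of codimension at most $r$ in $N$.

\begin{lemma}\label{nilpotent}
With this notation:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $[N,N]\subseteq E$ and $[N,E]=0$. In particular, $[N,[N,N]]=0$ and $[[N,N],E]=0$.
\item If $p$ is general and $V=N_p$, then $[V,[V,L_1]]\subseteq[p,L_2]$ and $[V,[V,[V,L_1]]]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{jacobi}, $[L_1,[N,N]]\subseteq[N,L_2]$, on which $\sigma$ vanishes. Hence $[N,N]\subseteq E$. By Lemma \ref{flanders}, every element of $L_3^*$ vanishes on $[N,E]$.

(b) The maps $N\to L_2/E$ induced by the elements of $L_1$ form a vector space, and the one induced by $p$ has maximal rank. So Lemma \ref{flanders} gives
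\[ [V,L_1]\subseteq E+[p,N]. \]
Let $v\in V$ and $a\in N$. Since $[v,p]\in E$, we have $[a,[v,p]]=0$, and \eqref{jacobi} yields $[v,[p,a]]=-[p,[a,v]]$. As $[V,E]=0$, we obtain $[V,[V,L_1]]\subseteq[p,[N,N]]$. Finally, for $v\in V$ and $c\in[N,N]$, part (a) gives
\[ [v,[p,c]]=[[v,p],c]-[p,[v,c]]=0. \qedhere \]
\end{proof}

The projective dimension can now be bounded one point at a time.

\begin{thm}\label{pd}
If every linear syzygy of $I$ has rank at most $r$, then $\pd_SR\le g+2r$.
\end{thm}

\begin{proof}
We may assume that $r$ is the maximal rank. Apply Proposition \ref{cycles} with $V=N$ and any complement $P$. We show that $\cA_i=0$ for $i>g+2r$. Since $k$ is infinite, it suffices to check this after evaluating the variables of $S$ at an arbitrary point $p+v$, where $p\in P$ and $v\in N$. Evaluation replaces $K$ by $\Lambda=\Lambda(\xi_1,\dots,\xi_n)$, and it replaces $x_P$ and $x_N$ in \eqref{theta} by $p$ and $v$.

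Write $N=N'\oplus N_p$, so that $\dim N'\le r$, and split $\xi_N=\xi'+\xi''$ accordingly. By Lemma \ref{nilpotent}(a), the operators $\ad\xi'$ and $\ad\xi''$ commute with their commutator. Hence
\[ e^{\ad\xi_N}=e^{-\frac12\ad[\xi',\xi'']}\,e^{\ad\xi'}\,e^{\ad\xi''}. \]
The element $[\xi'',p]$ lies in $\Lambda^1\otimes E$, so both operators kill it. Therefore
\[ e^{\ad\xi_N}p+\tfrac12[\xi_N,v]=e^{-\frac12\ad[\xi',\xi'']}\,e^{\ad\xi'}p+\eta,\qquad \eta=[\xi'',p]+\tfrac12[\xi_N,v], \]
and $\eta\in\Lambda^1\otimes E$.

By \eqref{theta}, the image of $\cA$ lies in the subalgebra of $\Lambda$ generated by two groups of elements. The first consists of the $r$ coordinates of $\xi_P$ and the $g-r$ coordinates of $\eta$. These have degree one, so together they contribute at most $g$ to the degree of a nonzero product.

The second group consists of the coordinates of $\xi'$ and $[\xi',\xi'']$. These have degree at most two and lie in the ideal generated by the at most $r$ coordinates of $\xi'$. A nonzero product thus has at most $r$ factors from the second group, and they contribute at most $2r$ to its degree.
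\end{proof}

To bound individual Betti numbers, we need generators that do not vary with the point. Lemma \ref{nilpotent}(b) and Theorem \ref{rank:bounds}(c) provide them.

\begin{proof}[Proof of Theorem \ref{main:betti}]
Part (a) follows from Theorems \ref{pd} and \ref{rank:bounds}(b), and part (c) from Corollary \ref{exterior}. Part (b) is clear for complete intersections, so assume $d\ge1$.

Fix a general $p\in L_1$, and let $F$ and $U$ be the kernel and image of $\ad p:L_2\to L_3$. Write $L_2=F\oplus F'$. By Theorem \ref{rank:bounds}(c) and Lemma \ref{flanders},
\begin{equation}\label{compression}
\dim F'=\dim U\le2d,\qquad[L_1,F]\subseteq U.
\end{equation}
Apply Proposition \ref{cycles} with $V=N_p$ and any complement $P$. Note that $\dim P\le2r\le8d$. Put
\[ \omega=[\xi_P,x_P],\qquad \eta=[\xi_V,x_P]+\tfrac12[\xi_V,x_V]+\tfrac12\omega,\qquad \theta=\tfrac12[\xi_V,[\xi_V,x_P]]. \]
By Lemma \ref{nilpotent}(b), we have $\theta\in K_2\otimes U$ and $(\ad\xi_V)^3x_P=0$. So \eqref{theta} becomes
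\[ \Theta=e^T(\eta+\theta)+\Big(\sum_{m\ge1}\frac{m}{(m+1)!}T^{m-1}-\tfrac12e^T\Big)\omega. \]
The series in parentheses has no constant term, so it equals $f(T)T$ for a power series $f$. Split $\omega=\omega_F+\omega_{F'}$ and put $\theta'=T\omega_F$, which lies in $K_2\otimes U$ by \eqref{compression}. Then
\[ \Theta=e^T(\eta+\theta)+f(T)\big(T\omega_{F'}+\theta'\big). \]
It follows that $\cA$ is contained in the subalgebra generated by three families:
\begin{enumerate}[label=(\roman*)]
\item the coordinates of $\eta$, $\xi_P$, and $\omega_{F'}$, which are at most $g+10d$ elements of degree one;
\item the coordinates of $\theta$, which are at most $2d$ elements of degree two;
\item the coordinates of $\theta'$, which are at most $2d$ elements of degree two.
\end{enumerate}

Since $[V,E]=0$, the element $\theta$ depends only on $\xi_V$ and the image of $[\xi_V,x_P]$ in $K_1\otimes L_2/E$. Thus family (ii) lies in an ideal generated by $r\le4d$ odd elements. The members of family (iii) are quadratic in the at most $8d$ coordinates of $\xi_P$. In each of these two families, therefore, any product of more than $4d$ members is zero.

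For $j\le4d$, the number of monomials of degree $j$ in $2d$ variables is
\[ \binom{2d+j-1}{j}\le\binom{2d+2j-1}{2j}\le\binom{10d}{2j}. \]
So each of the families (ii) and (iii) generates an algebra whose Hilbert series is coefficientwise at most $(1+t)^{10d}$. For family (i), the corresponding bound is $(1+t)^{g+10d}$. Multiplying the three series gives $\dim_k\cA_i\le\binom{g+30d}{i}$.
\end{proof}

\begin{rmk}\label{sublinear}
Suppose that $\pd_SR\le g+\varphi(d)$ held for all Koszul algebras over $k$, with $\varphi(d)/d\to0$. The $m$-th tensor power of $R$ is Koszul, and passing to it multiplies $g$, $d$, and the projective dimension by $m$. Letting $m\to\infty$ would give $\pd_SR\le g$. So any sublinear error term in Theorem \ref{main:betti}(a) would already answer the second part of Question \ref{ACI:question}.
\end{rmk}

\section{The Structure Theorem}\label{structure}

We now deduce Theorem \ref{main:structure} from the existence of many elements of $L_2$ that act locally nilpotently. A related link, between radical elements of the homotopy Lie algebra and cohomological support varieties, is due to Briggs, Grifo, and Pollitz \cite[\S3]{BGP}.

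\begin{lemma}\label{engel}
There is a subspace $\fe\subseteq L_2$ of codimension at most $4d$ such that $\ad c$ is locally nilpotent on $L$ for every $c\in\fe$.
\end{lemma}

\begin{proof}
Take a general $p\in L_1$, and let $\fe$ be the kernel of $\ad p:\fa\to L_3$. Its codimension in $L_2$ is at most $4d$, by parts (a) and (c) of Theorem \ref{rank:bounds}. Lemma \ref{flanders} gives $[L_1,\fe]\subseteq[p,\fa]$. Each $c\in\fe$ commutes with $p$ and with $\fa$, so $(\ad c)^2L_1=0$. By \ref{generated}, the derivation $\ad c$ is locally nilpotent on all of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:structure}]
Shrink $\fe$ so that it has dimension $s=g-4d$. Since $s\le\hgt I$, general elements $q_1,\dots,q_s\in W$ form a regular sequence. They also restrict to a basis of $\fe^*$. Complete them to a basis of $W$ by elements vanishing on $\fe$, and let $X_1=\{e_1,\dots,e_g\}$ be the corresponding variables. Then $c_j=e_j^*$ lies in $\fe$ for $j\le s$.

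Put $Q=S/(q_1,\dots,q_s)$ and $Y_j=k[X]/(e_1,\dots,e_j)$. The map $S[e_1,\dots,e_s]\to Q$ is a quasi-isomorphism, so $Q\otimes_{S[e_1,\dots,e_s]}S[X]$ is a $Q$-free resolution of $R$. Hence
\[ \Tor^Q(R,k)=H(Y_s). \]
We show by induction that $H(Y_j)$ is finite-dimensional for $j\le s$, starting from $H(Y_0)=\Tor^S(R,k)$.

As a graded algebra, $Y_{j-1}=Y_j\oplus e_jY_j$. For $y\in Y_j$, let $e_j\delta(y)$ be the second component of its differential in $Y_{j-1}$. Then $\delta$ is a derivation of $Y_j$ of internal degree $-2$. It induces the connecting map of the sequence $0\to e_jY_j\to Y_{j-1}\to Y_j\to0$, so we have an exact sequence
\begin{equation}\label{wang}
H(Y_{j-1})\longrightarrow H(Y_j)\xrightarrow{\ \delta\ }H(Y_j).
\end{equation}

The variables of $Y_j$ are dual to a basis of
\[ L'=\{c\in L_2\mid c(q_1)=\dots=c(q_j)=0\}\oplus L_{\ge3}. \]
On these variables, $\delta$ is the transpose of $\ad c_j$ up to sign. The graded dual of $Y_j$ embeds in the tensor algebra of $L'$, where the transpose $\delta^*$ acts by the Leibniz rule. Hence $\delta^*$ is locally nilpotent by Lemma \ref{engel}.

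Let $M$ be the graded dual of $H(Y_j)$. It is a module over $k[\delta^*]$, nonnegatively graded by internal degree. By \eqref{wang} and induction, $M/\delta^*M$ is finite-dimensional, so $M$ is finitely generated by the graded Nakayama lemma. A power of $\delta^*$ kills each generator, and so $M$ is finite-dimensional.
\end{proof}

\begin{cor}\label{divisibility}
If $g\ge4d$, then $(1+t)^{g-4d}$ divides the $h$-polynomial of $R$ in $\mathbb Z[t]$. In particular, $2^{g-4d}$ divides the multiplicity of $R$.
\end{cor}

\begin{proof}
If $R$ has a finite free resolution over a complete intersection of $s$ quadrics, then its Hilbert series is $(1-t^2)^s/(1-t)^n$ times a polynomial with integer coefficients.
\end{proof}

\begin{example}\label{sharpness}
For $g\ge3d$, let $R$ be the tensor product of $d$ copies of $k[x,y]/(x,y)^2$ and $g-3d$ copies of $k[z]/(z^2)$. This Koszul algebra has $g$ equations, deviation $d$, and $h$-polynomial $(1+2t)^d(1+t)^{g-3d}$. So $4d$ cannot be replaced by a number smaller than $3d$ in Theorem \ref{main:structure} or Corollary \ref{divisibility}. The regularity of $R$ is $g-2d$, so the constant $2$ in Theorem \ref{main:betti}(c) is optimal.
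\end{example}

\appendix
\section{Koszul Algebras with No Regular Equation}\label{examples}

Here $k$ is an arbitrary field. The algebras in Theorem \ref{main:example} are flat families of Koszul algebras over a large complete intersection. Every equation of the base is needed to lift a linear syzygy of the special fiber.

\begin{notation}
Fix $\nu\ge1$ and put $m=\nu^2$. Let $\mathsf Y=(y_{sh})$ and $\mathsf Z=(z_{h\alpha})$ be generic matrices of sizes $m\times2m$ and $2m\times m$, and let $B=k[\mathsf Y,\mathsf Z]/I_1(\mathsf{YZ})$. We also label the rows of $\mathsf Y$ by pairs $(i,j)$ with $1\le i,j\le\nu$.

Let $S$ be obtained from $k[\mathsf Y,\mathsf Z]$ by adjoining variables $a_i$, $v_j$, $b_h$, $w_\alpha$, for $i,j\le\nu$, $h\le2m$, and $\alpha\le m$. Let $I$ be generated by the entries of $\mathsf{YZ}$, the quadrics
\[ f_\alpha=w_\alpha^2-\sum_hb_hz_{h\alpha},\qquad f_{ih}=a_ib_h-\sum_jy_{(i,j),h}\,v_j, \]
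and all monomials of the forms
\[ a_ia_{i'},\quad a_iv_j,\quad v_jv_{j'},\quad a_iw_\alpha,\quad v_jw_\alpha,\quad v_jb_h. \]
Put $R=S/I$.
\end{notation}

\begin{lemma}\label{example:koszul}
The ring $R$ is Koszul. It has $g\ge\nu^4$ equations and deviation $d=6\nu^3+2\nu^2-\nu\le7\nu^3$.
\end{lemma}

\begin{proof}
Give $y_{sh}$ the weight $-(h-2s)^2$ and $z_{h\alpha}$ the weight $-(h-2\alpha)^2$. The unique term of largest weight in the $(s,\alpha)$ entry of $\mathsf{YZ}$ is $y_{s,s+\alpha}z_{s+\alpha,\alpha}$. These monomials are pairwise coprime. Hence $B$ is a complete intersection of $m^2$ quadrics, and in particular it is Koszul.

The ring $C=B[b_h,w_\alpha]/(f_1,\dots,f_m)$ is free over $B$. Let $M$ be the free $B$-module with basis $a_1,\dots,a_\nu,v_1,\dots,v_\nu$. Let each $w_\alpha$ act on $M$ by zero, and set
\[ b_h\cdot a_i=\sum_jy_{(i,j),h}\,v_j,\qquad b_h\cdot v_j=0. \]
These operators commute, and $f_\alpha$ acts by zero because $\mathsf{YZ}=0$ in $B$. Thus $M$ is a $C$-module.

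By construction, $R$ is the trivial extension of $C$ by a module that is generated over $B$ by the $a_i$ and $v_j$ and that maps onto $M$. That module must then equal $M$. So $R=C\ltimes M$ is free over $B$.

Tensoring the $B$-free resolution of $k$ with $R$ gives a linear $R$-free resolution of $R/B_+R$. This quotient is defined by quadratic monomials, so it is Koszul. A standard graded algebra is Koszul if it has a Koszul quotient of finite regularity over it \cite[\S3.1]{CDR}. Therefore $R$ is Koszul.

Since $\dim R=\dim C$, we have $\hgt I=m^2+m+2\nu$. The listed generators of $I$ are independent, and there are $m^2+m+6m\nu+\nu(2\nu+1)$ of them. Subtracting gives $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:example}]
By Lemma \ref{example:koszul}, $g\ge(d/7)^{4/3}$. Suppose that $I=I_0+(q)$ with $q$ regular on $S/I_0$. Then $W_0=(I_0)_2$ is a hyperplane in $W=I_2$. If a linear form $l$ satisfies $lq\in I_0$, then $l=0$. So every linear syzygy of $I$ lies in $S_1\otimes W_0$. In particular, whenever $\sum l_aq_a=0$ with $q_a\in W$ and independent linear forms $l_a$, all the $q_a$ belong to $W_0$.

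Apply this to the identities
\[ a_if_\alpha+\sum_hz_{h\alpha}f_{ih}+\sum_jv_j(\mathsf{YZ})_{(i,j),\alpha}-w_\alpha(a_iw_\alpha)=0. \]
They show that $W_0$ contains every $f_\alpha$, every $f_{ih}$, and every entry of $\mathsf{YZ}$.

Each remaining generator is a monomial $uu'$, where $u$ is one of the $a_i$ or $v_j$. Choose $u''\in\{a_1,v_1\}$ different from $u'$. Then $uu''\in W$, and the identity $u''(uu')-u'(uu'')=0$ shows that $uu'\in W_0$. Hence $W_0=W$, a contradiction.
\end{proof}

\end{document}
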